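\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\III}{\mathrm{III}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}

\title[The type of the Poisson boundary]{The type of the Poisson boundary for relatively hyperbolic groups and mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Krieger type of the Poisson boundary of a finitely supported admissible random walk on a non-elementary relatively hyperbolic group which is not virtually free. The action is always of type $\III_1$, and it remains so after taking the product with any ergodic probability measure preserving action. The parabolic subgroups are arbitrary and the walk need not be symmetric. The result extends to all groups with non-trivial Floyd boundary that are not virtually free, and in particular to inaccessible groups. We reach the same conclusion for the mapping class groups of closed surfaces of genus at least $5$ and of punctured surfaces of genus at least $2$.
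\end{abstract}

\maketitle

\section{Introduction}

A random walk on a countable group $\Gamma$ determines a non-singular action of $\Gamma$ on a probability space, the Poisson boundary. This action is ergodic and amenable \cite{Zim}, and it is of type $\III$ unless it is trivial. Its basic orbit equivalence invariant is therefore the parameter $\lambda\in[0,1]$ in Krieger's subdivision into types $\III_\lambda$, which records the asymptotic range of the Radon--Nikodym derivative. For $\lambda>0$, it is a complete invariant \cite{CFW,Kri}. The computation of the type of boundary actions goes back to Sullivan \cite{Sul} and Spatzier \cite{Spa}, and the problem of deciding which types occur for Poisson boundaries is recorded in \cite[Problem~5.2]{AB}. A refinement, the stable type, was introduced by Bowen and Nevo \cite{BN} in order to prove pointwise ergodic theorems for non-amenable groups.

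We compute both invariants for finitely supported random walks on all non-elementary relatively hyperbolic groups other than the virtually free ones, and on most mapping class groups. The answer is $\III_1$ in every case.

For free groups, the types of certain harmonic measures were found by Ramagge and Robertson \cite{RR} and by Okayasu \cite{Oka}. For hyperbolic groups, Izumi, Neshveyev and Okayasu \cite{INO} expressed the ratio set through values of the Martin kernel at periodic points, and deduced that type $\III_0$ does not occur. An argument of Gou\"ezel, Math\'eus and Maucourant \cite{GMM} shows that these values cannot lie in a discrete subgroup unless the group is virtually free. Together, the two papers give type $\III_1$ for the other non-elementary hyperbolic groups. Concerning the stable type, Bowen \cite{Bow} excluded $\III_0$ for weakly mixing quasi-conformal measures on boundaries of hyperbolic groups, and Gekhtman \cite{Gek} did the same for the Thurston measure class on projective measured foliations.

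The arguments of \cite{INO} and \cite{GMM} rely on the H\"older continuity of the Martin kernel on the Gromov boundary. In a relatively hyperbolic group, the part of the Martin boundary lying over a parabolic point depends on the corresponding subgroup, which can be any finitely generated group. Our proof uses no description of the Martin boundary. A maximum principle takes the place of continuity.

\subsection{Relatively hyperbolic groups}
A probability measure $\mu$ on $\Gamma$ is \emph{admissible} if $\Gamma$ is the semigroup generated by its support. Let $(\Pi,\nu)$ be the Poisson boundary of $\mu$ and put
$$K(g,\omega)=\frac{dg\nu}{d\nu}(\omega).$$
Given a probability measure preserving action $\Gamma\curvearrowright Y$, the \emph{Maharam extension} of $\Pi\times Y$ is the action on $\Pi\times Y\times\R$ defined by
\begin{equation}\label{maharam}
g(\omega,y,t)=\big(g\omega,\,gy,\,t+\log K(g^{-1},\omega)\big).
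\end{equation}
The Poisson boundary has type $\III_1$ when this action is ergodic for $Y$ a point. We say that it has \emph{stable type $\III_1$} if \eqref{maharam} is ergodic for every ergodic $Y$. In the terminology of \cite{BN,Bow}, this means that it is weakly mixing and that its stable ratio set is $[0,\infty]$.

\begin{theorem}\label{main1}
Let $\Gamma$ be a finitely generated group with non-trivial Floyd boundary, for instance a non-elementary relatively hyperbolic group. If $\Gamma$ is not virtually free, then the Poisson boundary of every finitely supported admissible probability measure on $\Gamma$ has stable type $\III_1$.
\end{theorem}

Groups with infinitely many ends have non-trivial Floyd boundary, whether they are accessible or not, so the theorem applies to those which are not virtually free.

\begin{remark}
Neither assumption on $\Gamma$ can be dropped. The simple random walk on the free group $F_2$ has type $\III_{1/3}$ \cite{RR}. On the one-ended group $F_2\times F_2$, the Radon--Nikodym derivatives for the simple random walk are again powers of $3$.
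\end{remark}

\subsection{Acylindrical actions and mapping class groups}
The Floyd boundary of a mapping class group is in general trivial. Our second result requires a hyperbolic subset of the group which is not tree-like.

\begin{theorem}\label{main2}
Let $\Gamma$ be a finitely generated group with a non-elementary acylindrical action on a separable geodesic hyperbolic space $(X,o)$. Suppose that there are a connected graph $H$, not quasi-isometric to a tree, and a Lipschitz map $\varphi$ from the vertices of $H$ to $\Gamma$ such that $x\mapsto\varphi(x)o$ is a quasi-isometric embedding. Then the Poisson boundary of every finitely supported admissible probability measure on $\Gamma$ has stable type $\III_1$.
\end{theorem}

For the action on the curve graph, the hypothesis follows from work of Chaika and Hensel \cite{CH}.

\begin{cor}\label{mcg}
Let $\Sigma$ be an orientable surface of finite type which is either closed of genus at least $5$, or punctured of genus at least $2$. The Poisson boundary of every finitely supported admissible probability measure on the mapping class group of $\Sigma$ has stable type $\III_1$.
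\end{cor}

There is only one amenable ergodic equivalence relation of type $\III_1$ \cite{CFW,Kri}, whence the next statement.

\begin{cor}
All the boundary actions in Theorems~\ref{main1} and~\ref{main2} are orbit equivalent to one another.
\end{cor}

We do not know whether the conclusion holds for every acylindrically hyperbolic group that is not virtually free. In particular, closed surfaces of genus $2$, $3$ and $4$ are not treated here.

\subsection*{Overview and organisation of the paper}
Section~\ref{Sprelim} collects facts on random walks, Floyd boundaries and acylindrical actions. In Section~\ref{Sancona} we establish the Ancona inequalities that we need. They are variants of known results, and we include short proofs covering non-symmetric measures.

The rest of the argument is by contraposition. In Section~\ref{Smaharam} we show that if the Maharam extension is not ergodic, then the ratio of two translates of a typical Martin kernel has its limits along typical backward paths in a discrete set. The main step is Section~\ref{Sflat}. These limits are averages of nearby values of the ratio, and averages of a non-constant function accumulate at its supremum from below. Discreteness thus forces the ratio to be almost constant on large balls far from the origin, including those inside parabolic subgroups. In Section~\ref{Sbottle} we turn this into Manning's bottleneck property, which characterises quasi-trees.

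\section{Preliminaries}\label{Sprelim}

Throughout, $\Gamma$ is a finitely generated group with a word metric $d$. We write $|g|=d(e,g)$ and $B_R=\{g:|g|\le R\}$. The measure $\mu$ is admissible and supported in $B_J$, and $\check\mu(g)=\mu(g^{-1})$. We work in one of two settings:
\begin{enumerate}
\item[(F)] the Floyd boundary of $\Gamma$ is non-trivial;
\item[(A)] $\Gamma$ has a non-elementary acylindrical action on a separable geodesic hyperbolic space $X$.
\end{enumerate}
In both settings $\Gamma$ is non-amenable. We denote by $\partial$ the Floyd boundary in (F) and the Gromov boundary of $X$ in (A).

\subsection{Random walks and harmonic functions}
We refer to \cite{Woe} and \cite[Section~1]{INO} for this material. The \emph{weight} of a trajectory $(z_0,\dots,z_n)$ is $\prod_i\mu(z_{i-1}^{-1}z_i)$. The Green function $G(x,y)$ is the total weight of the trajectories from $x$ to $y$, and $G^A(x,y)$ is the weight of those that do not meet the set $A$. The probability of ever reaching $y$ from $x$ is $F(x,y)=G(x,y)/G(e,e)$. By non-amenability \cite{DG}, there are $\theta<1$ and $c,C>0$ with
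\begin{equation}\label{decay}
\mu^{*n}(g)\le C\theta^n,\qquad G(x,y)\le Ce^{-c\,d(x,y)}.
\end{equation}

A function $v\ge0$ is \emph{superharmonic} if $\sum_s\mu(s)v(xs)\le v(x)$ for all $x$, and \emph{harmonic} if equality holds. There is a constant $L$ such that every superharmonic function satisfies
\begin{equation}\label{harnack}
v(x)\ge F(x,y)\,v(y)\ge e^{-L\,d(x,y)}v(y).
\end{equation}
We choose $L$ so that this Harnack inequality also holds for $\check\mu$. It then applies to $G$ in both variables.

For almost every sample path $(y_m)$ of the $\mu$-walk, with boundary point $\omega\in\Pi$, we have
\begin{equation}\label{martin}
K(\cdot,\omega)=\lim_{m\to\infty}\frac{G(\cdot,y_m)}{G(e,y_m)},\qquad \lim_{m\to\infty}K(y_m,\omega)=\infty.
\end{equation}
The second assertion holds because $\frac1m\log K(y_m,\omega)$ tends to the asymptotic entropy, which is positive \cite{KV}.

\subsection{The Floyd boundary}
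Let $f:\mathbb N\to(0,\infty)$ be non-increasing and summable, with $f(n)/f(n+1)$ bounded. Give length $f(n)$ to the edges of the Cayley graph at distance $n$ from $e$, and let $\delta_f$ be the resulting path metric. The completion is compact and $\Gamma$ acts on it by homeomorphisms. The added points form the \emph{Floyd boundary}, which is \emph{non-trivial} if it has more than two points. In that case it contains no finite orbit \cite{Kar}. Non-elementary relatively hyperbolic groups have non-trivial Floyd boundary for a suitable $f$ \cite{Ger}.

By \eqref{decay}, the walks driven by $\mu$ and $\check\mu$ have positive speed. Their sample paths therefore have finite $\delta_f$-length and converge to $\partial$. The limit distributions have no atoms, since the atoms of maximal mass would form a finite invariant set.

\subsection{Acylindrical actions}
In setting (A), put $d_X(g,g')=d_X(go,g'o)$ and rescale $X$ so that $d_X\le d$. Gromov products $(g|g')_p$ and convergence to $\partial$ refer to the orbit of $o$. There is no finite orbit in $\partial$. We use acylindricity in the following form: for every $D$ there is $T$ such that, if $d_X(e,g)\ge T$, only finitely many elements move both $o$ and $go$ by at most $D$.

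\begin{definition}
Let $\kappa\ge1$. A \emph{$\kappa$-path} is a finite or infinite sequence $(\gamma_i)$ in $\Gamma$ with $d(\gamma_i,\gamma_{i+1})\le\kappa$. Consider the inequality
$$d_X(\gamma_i,\gamma_j)\ge (j-i)/\kappa-\kappa.$$
The path is \emph{$\kappa$-good} if this holds for all $i\le j$. It is \emph{$\kappa$-straight at $\gamma_l$} if this holds whenever $i\le l\le j$. It is a \emph{$\kappa$-ray} if it is $\kappa$-straight at its initial point.
\end{definition}

By Maher and Tiozzo \cite[Theorems~1.1 and~1.2]{MT}, the walks driven by $\mu$ and $\check\mu$ have positive speed in $X$ and converge to $\partial$, with non-atomic limit distributions. Hence almost every sample path is a $\kappa$-ray for some $\kappa$. We regard a translate of a sample path as a ray from $e$ by adding one initial step.

Two rays from $e$ with distinct limits have bounded Gromov products, so together they form a path which is straight at $e$. We also need the following way of gluing paths.

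\begin{lem}\label{glue}
For every $\kappa$ there is $\kappa'$ with the following property. Let $\alpha$ be a $\kappa$-good path from $p$ to $q$ with $d_X(p,q)\ge\kappa'$. Let $\beta$ and $\beta'$ be $\kappa$-rays, possibly trivial, from $p$ and $q$, with $(\beta_i|q)_p\le\kappa$ and $(p|\beta'_j)_q\le\kappa$ for all $i,j$. Then the concatenation $\beta^{-1}\alpha\beta'$ is $\kappa'$-straight at every point of $\alpha$.
\end{lem}

\begin{proof}
By the Morse lemma, the orbit of $\alpha$ stays close to $[po,qo]$. Hyperbolicity then bounds $(\beta_i|\alpha_l)_p$ and $(\alpha_l|\beta'_j)_q$, and also $(\beta_i|\beta'_j)_p$ when $d_X(p,q)$ is large. Up to an additive constant, the distance between points on different pieces is thus the sum of the distances through the junctions.
\end{proof}

The next lemma is a form of the superlinear divergence used by Mathieu and Sisto \cite{MS}.

\begin{lem}\label{diverge}
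For every $\kappa$ there is $R$ with the following property. Let $\sigma:[0,\ell]\to X$ be a geodesic with $\ell\ge R$, and let $\pi(g)\in[0,\ell]$ be a closest point projection of $go$. Suppose that two $\kappa$-paths with at most $\kappa\ell$ steps start in $\{\pi\le\ell/4\}$ and end in $\{\pi\ge3\ell/4\}$. Then there are points $p$ on the first and $q$ on the second with $d(p,q)\le R$ and $d_X(po,\sigma)\le R$.
\end{lem}

\begin{proof}
There is $C_0$, depending only on $X$, such that $|\pi(g)-\pi(g')|\le d_X(g,g')+C_0$ for all $g,g'$, and $|\pi(g)-\pi(g')|\le C_0$ if $d_X(g,g')\le d_X(go,\sigma)-C_0$.

Let $\gamma$ be one of the two paths. For an integer $t\in(\ell/4,3\ell/4]$, let $n(t)$ be the first index with $\pi(\gamma_{n(t)})\ge t$, so that $\pi(\gamma_{n(t)})\le t+\kappa+C_0$. Given an integer $T$, call $t$ \emph{$T$-fast} if $t+T\le3\ell/4$ and $n(t+T)-n(t)\le40\kappa T$. These differences add up to at most $T\kappa\ell$, so at most $\ell/40+T$ values of $t$ are not $T$-fast.

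Fix an integer $T_0>\kappa+2C_0$. If $t$ is $T_0$-fast, the projection moves by more than $C_0$ within $40\kappa T_0$ steps after time $n(t)$. Hence $\gamma_{n(t)}o$ lies within some distance $D=D(\kappa)$ of $\sigma(t)$. Now choose $T$ such that $T-2D$ exceeds the acylindricity constant for $4D$. If $\ell$ is large, there is $t$ such that, for both paths, $t$ is $T$-fast and $t$, $t+T$ are $T_0$-fast.

Let $p,p'$ and $q,q'$ be the points of the two paths at times $n(t)$ and $n(t+T)$. The elements $g=p^{-1}p'$ and $g'=q^{-1}q'$ belong to $B_{40\kappa^2T}$, and $d_X(e,g')\ge T-2D$. The element $k=p^{-1}q$ satisfies $d_X(k,e)\le2D$ and $d_X(kg',g)\le2D$. If $k_1$ satisfies the same inequalities, then $k^{-1}k_1$ moves $o$ and $g'o$ by at most $4D$. So $k$ lies in a finite set depending only on $\kappa$.
\end{proof}

\begin{cor}\label{asymptotic}
Two infinite rays from $e$ with the same limit come within a bounded $d$-distance of each other arbitrarily far from $e$.
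\end{cor}

\begin{proof}
A $\kappa$-ray $\gamma$ from $e$ satisfies $(\gamma_i|\gamma_{i+1})_e\ge i/\kappa-2\kappa$. Summing a geometric series of visual distances gives $(\gamma_i|\zeta)_e\ge i/\kappa-C$, where $\zeta$ is its limit. Take a geodesic from $o$ to a point close enough to $\zeta$, and let $\sigma$ be its part between distances $\ell$ and $2\ell$. For large $\ell$, Lemma~\ref{diverge} applies to the first $\lceil3\kappa\ell\rceil$ steps of the two rays.
\end{proof}

\section{Ancona inequalities}\label{Sancona}

This section is devoted to the following extension of Ancona's inequality \cite{Anc}. Case (F) is due to Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY}. Case (A) is close to results of \cite{MS,CDG,LY}.

\begin{prop}\label{ancona}
Given $\epsilon,\delta_0>0$ and $\kappa\ge1$, there is $R$ such that
$$G^{B_R}(x,y)\le\epsilon\,G(x,y)$$
in each of the following cases:
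\begin{enumerate}
\item[(F)] $\delta_f(x,y)\ge\delta_0$;
\item[(A)] $x$ and $y$ are the endpoints of a path which is $\kappa$-straight at $e$.
\end{enumerate}
\end{prop}

Both cases follow from one estimate.

\begin{lem}\label{linger}
There is an integer $M$ with the following property. Say that a trajectory \emph{lingers at scale $\rho$} if it visits $B_\rho$ at two times at least $M\rho$ apart. For every $\epsilon>0$ there is $\rho_0$ such that, for all $x,y$, the trajectories from $x$ to $y$ which linger at some integer scale $\rho\ge\rho_0$ have weight at most $\epsilon G(x,y)$.
\end{lem}

\begin{proof}
By \eqref{decay} and \eqref{harnack}, the weight for a given $\rho$ is at most
$$\sum_{z,z'\in B_\rho}G(x,z)\sum_{n\ge M\rho}\mu^{*n}(z^{-1}z')\,G(z',y)\le C\,|B_\rho|^2e^{2L\rho}\theta^{M\rho}\,G(x,e)G(e,y).$$
Moreover $G(x,e)G(e,y)\le G(e,e)G(x,y)$. For $M$ large, the bound is summable in $\rho$.
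\end{proof}

\begin{proof}[Proof of Proposition~\ref{ancona}]
We show that, for large $R$, every trajectory from $x$ to $y$ that avoids $B_R$ lingers at some scale $\rho\ge\rho_0$.

(F) Take $R=2^{k_0}\ge\max(2J,\rho_0)$. A step starting at $z$ with $2^k\le|z|<2^{k+1}$, $k\ge k_0$, has Floyd length at most $Jf(2^{k-1})$. A trajectory that lingers at no scale $\rho\ge\rho_0$ makes at most $M2^{k+1}$ such steps. It follows that
$$\delta_f(x,y)\le MJ\sum_{k\ge k_0}2^{k+1}f(2^{k-1}).$$
The series converges because $f$ is non-increasing and summable, so this is impossible for large $k_0$.

(A) Let $\gamma$ be the path, with $\gamma_0=e$, and let $R_1$ be given by Lemma~\ref{diverge} for the constant $\max(4M\kappa^2,J)$. Let $z'$ be the first point of the trajectory within distance $R_1$ of some $\gamma_j$, $j\ge0$. Let $z$ be the last point up to that time within distance $R_1$ of some $\gamma_{-i}$, $i\ge0$. Then $i,j\ge(R-R_1)/\kappa$. If $R$ is large, $z$ and $z'$ lie in $B_\rho$ for an integer $\rho$ with $\rho_0\le\rho\le2\kappa(i+j)$, and $\ell=d_X(\gamma_{-i},\gamma_j)$ is at least $(i+j)/(2\kappa)$.

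The part of the trajectory strictly between $z$ and $z'$ stays at distance more than $R_1$ from $\gamma$. Apply Lemma~\ref{diverge} to this part, to $(\gamma_{-i},\dots,\gamma_j)$ and to $\sigma=[\gamma_{-i}o,\gamma_jo]$. We find that it has more than $4M\kappa^2\ell\ge M\rho$ steps.
\end{proof}

Let $P_R(z,b)$ be the probability that the walk started at $z$ reaches $B_R$ and first does so at $b$. Then
\begin{equation}\label{entranceF}
\sum_{b\in B_R}P_R(z,b)F(b,e)=F(z,e).
\end{equation}

\begin{lem}\label{entrance}
Let $v$ be a pointwise limit of functions $c_mG(\cdot,t_m)$ with $c_m>0$. Suppose that $G^{B_R}(z,t_m)\le\epsilon G(z,t_m)$ for all large $m$, where $\epsilon\le1/2$. Then
$$(1-\epsilon)v(z)\le\sum_{b\in B_R}P_R(z,b)v(b)\le v(z)\qquad\text{and}\qquad v(z)\le C_R\,F(z,e)\,v(e),$$
where $C_R$ depends only on $R$ and $\mu$.
\end{lem}

\begin{proof}
For the first assertion, pass to the limit in
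$$G(z,t_m)=\sum_{b\in B_R}P_R(z,b)G(b,t_m)+G^{B_R}(z,t_m).$$
The second follows from the first and \eqref{entranceF}, since $v(b)\le e^{2LR}F(b,e)v(e)$ on $B_R$.
\end{proof}

By left invariance, Proposition~\ref{ancona} and Lemma~\ref{entrance} can be used with any base point in place of $e$.

\section{Martin kernels and the Maharam extension}\label{Smaharam}

Let $(y_m)$ and $(x_n)$ be independent sample paths from $e$, driven by $\mu$ and $\check\mu$ respectively. Let $\omega\in\Pi$ be the boundary point of $(y_m)$ and set $h=K(\cdot,\omega)$. Almost surely, \eqref{martin} holds and the two paths converge to points $\eta$ and $\xi$ of $\partial$ with $\xi\notin\Gamma\eta$. Our aim is to prove the following.

\begin{prop}\label{discrete}
Suppose that the Poisson boundary does not have stable type $\III_1$. Then there is a subgroup $\Lambda=t_0\Z$, $t_0>0$, such that almost surely, along some subsequence of indices $n$, the limits
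$$\tau(w)=\lim_n\log\frac{h(wx_n)}{h(x_n)}$$
exist in $\R$ for all $w\in\Gamma$ and satisfy $\tau(gw)-\tau(g)-\tau(w)\in\Lambda$ for all $g,w\in\Gamma$.
\end{prop}

\begin{lem}\label{tight}
Almost surely, the sequence $\log h(wx_n)-\log h(x_n)$ is bounded for every $w$.
\end{lem}

\begin{proof}
Since $w\xi\ne\eta$, Proposition~\ref{ancona} applies to the pairs $(wx_n,y_m)$ for large $n,m$, with constants independent of $n$ and $m$. By Lemma~\ref{entrance} and \eqref{harnack}, $h(wx_n)$ is comparable to $F(wx_n,e)=F(x_n,w^{-1})$, and hence to $F(x_n,e)$.
\end{proof}

The principle that differences of Radon--Nikodym cocycles at nearby points lie in the stable ratio set is due to Bowen \cite[Section~3]{Bow}. We implement it by martingale convergence, which also recovers the weak mixing of the Poisson boundary \cite{AL}.

\begin{proof}[Proof of Proposition~\ref{discrete}]
Choose an ergodic $Y$ and a non-constant bounded function $\Psi$ which is invariant under \eqref{maharam}. After convolution in $t$ with a suitable smooth kernel, we may assume that $\Psi$ is uniformly Lipschitz in $t$. Viewing $\Psi(\omega,t)$ as a vector of $L^2(Y)$, we have
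$$\Psi\big(g\omega,t+\log K(g^{-1},\omega)\big)=g\Psi(\omega,t).$$
For $g\in\Gamma$, put $\omega_g=(gx_n)^{-1}\omega$ and $l_g=\log h(gx_n)$. Both depend on $n$, and $\omega_e$ has law $\nu$. Then
$$\Psi(\omega_g,t+l_g)=x_n^{-1}g^{-1}\Psi(\omega,t).$$
As $\Gamma$ acts on $L^2(Y)$ by isometries, we get for all $g,w\in\Gamma$
\begin{equation}\label{four}
\begin{aligned}
\|\Psi(\omega_w,t+l_w-l_e)-\Psi(\omega_{gw},t+l_{gw}-l_g)\|
&=\|\Psi(\omega,t-l_e)-g^{-1}\Psi(\omega,t-l_g)\|\\
&=\|\Psi(\omega_e,t)-\Psi(\omega_g,t)\|.
\end{aligned}
\end{equation}

\begin{claim}\label{close}
For all $g$ and $T$, $\sup_{|t|\le T}\|\Psi(\omega_g,t)-\Psi(\omega_e,t)\|\to0$ in probability as $n\to\infty$.
\end{claim}

\begin{proof}[Proof of the claim]
By the Lipschitz property, we may fix $t$. Put $\bar\Psi(z)=\int\Psi(z\omega',t)\,d\nu(\omega')$. The pair $(x_n^{-1},x_n^{-1}\omega)$ has the same law as $(y_n,\omega)$, so martingale convergence gives
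$$\mathbb E\,\|\Psi(x_n^{-1}\omega,t)-\bar\Psi(x_n^{-1})\|\longrightarrow0.$$
The law of $g^{-1}\omega$ has bounded density with respect to $\nu$. Hence the same convergence holds with $g^{-1}\omega$ in place of $\omega$.
\end{proof}

The periods of the continuous map $t\mapsto\Psi(\omega,t)$ form a closed subgroup of $\R$ which is constant along $\Gamma$-orbits. By ergodicity of $\Pi$, it is almost surely equal to a fixed group $\Lambda_0$. Suppose that $\Lambda_0=\R$. Then \eqref{four} and the claim show that $\Psi(\omega,0)$ is a $\Gamma$-invariant vector. So $\Psi$ depends on neither $y$ nor $t$, and it is constant by ergodicity of $\Pi$. This is a contradiction, and therefore $\Lambda_0\subset\Lambda=t_0\Z$ for some $t_0>0$.

Fix $g,w$ and let $\chi_n=l_{gw}-l_g-l_w+l_e$. By Lemma~\ref{tight}, the variables $l_w-l_e$ and $l_{gw}-l_g$ are tight. Thus \eqref{four} and the claim give, for every $T$,
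$$\sup_{|t|\le T}\|\Psi(\omega_e,t+\chi_n)-\Psi(\omega_e,t)\|\longrightarrow0\quad\text{in probability}.$$
Let $I$ be a compact set disjoint from $\Lambda$. For $\nu$-almost every $\omega'$, compactness shows that
$$\min_{s\in I}\ \max_{|t|\le T}\|\Psi(\omega',t+s)-\Psi(\omega',t)\|>0$$
when $T$ is large. Since $\omega_e$ has law $\nu$ for every $n$, it follows that $\mathbb P(\chi_n\in I)\to0$. By tightness, $\dist(\chi_n,\Lambda)\to0$ in probability. Along a subsequence, this convergence is almost sure for all $g,w$ simultaneously. Lemma~\ref{tight} provides a further subsequence along which all the limits $\tau(w)$ exist.
\end{proof}

\section{Ratios of Martin kernels at infinity}\label{Sflat}

In this section we assume that the Poisson boundary does not have stable type $\III_1$. We fix sample paths $(y_m)$ and $(x_n)$ with all the almost sure properties above. Limits in $n$ are taken along the subsequence of Proposition~\ref{discrete}.

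A \emph{kernel} is one of the positive harmonic functions
$$h_g(z)=e^{-\tau(g)}h(gz),\qquad g\in\Gamma.$$
It is a limit of multiples of $G(\cdot,g^{-1}y_m)$, and we call $g^{-1}\eta$ its \emph{pole}. The quotient $h_g(wx_n)/h(x_n)$ tends to $e^{\tau(gw)-\tau(g)}\in e^{\tau(w)+\Lambda}$. Consequently, any two kernels $h',h''$ satisfy
\begin{equation}\label{lattice}
\lim_n\frac{h'(wx_n)}{h''(wx_n)}\in e^{\Lambda}\qquad\text{for every }w\in\Gamma.
\end{equation}

In setting (F), put $W_\kappa=\Gamma$. In setting (A), let $W_\kappa$ be the set of endpoints of finite $\kappa$-good paths from $e$. A sequence $(w_k)$ is \emph{tame} if it lies in some $W_\kappa$ and $|w_k|\to\infty$. Left translates of tame sequences are tame. A sequence \emph{avoids} a point of $\partial$ if none of its subsequences converges to that point. The goal of this section is the following result.

\begin{prop}\label{flat}
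Let $h',h''$ be kernels, put $r=h'/h''$, and let $(w_k)$ be a tame sequence that avoids the pole of $h'$. After passing to a subsequence, there is $r_*\in e^\Lambda\cup\{0\}$ such that $r(w_ky)\to r_*$ for every $y\in\Gamma$.
\end{prop}

\subsection{Preparatory lemmas}
By \eqref{harnack}, every kernel is bounded below by a positive multiple of $F(\cdot,e)$. We first examine the reverse bound.

\begin{lem}\label{size}
Let $(w_k)$ be tame and let $h'$ be a kernel.
\begin{enumerate}[(1)]
\item If $(w_k)$ avoids the pole of $h'$, then $h'(w_k)/F(w_k,e)$ is bounded. In setting \textup{(F)}, moreover, $\limsup_kh'(w_ky)/F(w_ky,e)$ is bounded independently of $y\in\Gamma$.
\item In setting \textup{(A)}, if $(w_k)$ converges to the pole of $h'$, then $h'(w_k)/F(w_k,e)\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $h'=h_g$ and $y'_m=g^{-1}y_m$.

(1) In setting (F), we have $\delta_f(w_k,w_ky)\to0$ for every $y$. Hence there is $\delta_0>0$, independent of $y$, such that $\delta_f(w_ky,y'_m)\ge\delta_0$ for large $k$ and $m$. In setting (A), the products $(w_k|y'_m)_e$ are bounded. By Lemma~\ref{glue}, for large $k$ the points $w_k$ and $y'_m$ are joined by a path which is uniformly straight at $e$. In both settings we conclude with Proposition~\ref{ancona} and Lemma~\ref{entrance}.

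(2) It suffices to show that every subsequence has a further subsequence along which the ratio tends to infinity. We may thus assume that the good paths from $e$ to $w_k$ converge pointwise to an infinite good path $(p_j)$. By the Morse lemma, its limit is the pole of $h'$. Since $h'(y'_m)\to\infty$ by \eqref{martin}, Corollary~\ref{asymptotic} and \eqref{harnack} show that $h'(p_j)$ is unbounded.

Fix $j$. For large $k$, the good path from $w_k$ to $e$ passes through $p_j$. Proposition~\ref{ancona} and Lemma~\ref{entrance}, applied at $p_j$ to $v=F(\cdot,e)\le1$, give $F(w_k,e)\le CF(w_k,p_j)$ with $C$ independent of $j$. Hence
$$h'(w_k)\ge F(w_k,p_j)h'(p_j)\ge C^{-1}h'(p_j)F(w_k,e),$$
which proves the assertion.
\end{proof}

Next, we express one of the limits \eqref{lattice} as an average of the values of the ratio near $w$.

\begin{lem}\label{local}
Let $h',h''$ be kernels. In setting \textup{(F)}, let $E=\Gamma$. In setting \textup{(A)}, let $E$ be a sufficiently late tail of a tame sequence that avoids both poles. To each $w\in E$ one can assign a translate $z_n=ax_n$ of the path $(x_n)$ so that the following holds. For every $\epsilon>0$ there is $R$, independent of $w$, such that for $v\in\{h',h''\}$ and large $n$,
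\begin{equation}\label{average}
(1-\epsilon)v(wz_n)\le\sum_{b\in B_R}P_R(z_n,b)v(wb)\le v(wz_n).
\end{equation}
Moreover, for a constant $C_1$ independent of $w$ and for large $n$,
\begin{equation}\label{upper}
v(wz_n)\le C_1F(z_n,e)v(w).
\end{equation}
\end{lem}

\begin{proof}
Choose $a_1,a_2,a_3\in\Gamma$ such that the points $a_i\xi$ are distinct. If $v=h_g$, then $v(w\,\cdot)$ is a limit of multiples of $G(\cdot,t_m)$, where $t_m=w^{-1}g^{-1}y_m$.

In setting (F), let $3\delta_0$ be the least Floyd distance between two of the points $a_i\xi$. One of these points, say $a\xi$, is at distance more than $\delta_0$ from the $w^{-1}$-translates of both poles. Then $\delta_f(z_n,t_m)\ge\delta_0$ for large $n$ and $m$.

In setting (A), hyperbolicity allows us to choose $a$ among the $a_i$ so that $(ax_n|w^{-1})_e$ is bounded independently of $n$ and $w$. The products $(e|t_m)_{w^{-1}}=(w|g^{-1}y_m)_e$ are also bounded for $w\in E$. Apply Lemma~\ref{glue} to a good path from $e$ to $w^{-1}$. It shows that $z_n$ and $t_m$ are joined by a path which is uniformly straight at $e$.

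In both settings, Proposition~\ref{ancona} and Lemma~\ref{entrance} give \eqref{average}. Taking $\epsilon=1/2$, they also give \eqref{upper}.
\end{proof}

With this notation and $r=h'/h''$, put $\hat r(w)=\lim_nr(wz_n)$ for $w\in E$. By \eqref{lattice} and \eqref{average},
\begin{equation}\label{sandwich}
\hat r(w)\in e^\Lambda,\qquad(1-\epsilon)\min_{b\in B_R}r(wb)\le\hat r(w)\le(1-\epsilon)^{-1}\max_{b\in B_R}r(wb).
\end{equation}

\subsection{Proof of Proposition~\ref{flat}}
By Lemma~\ref{size}(1), $r(w_k)$ is bounded, and we may assume that it converges. If the limit is $0$, then \eqref{harnack} gives the result with $r_*=0$. So assume that the limit is positive. In setting (A), Lemma~\ref{size} then shows that $(w_k)$ also avoids the pole of $h''$. Lemma~\ref{local} therefore applies in both settings.

By \eqref{harnack}, along a subsequence the limits
$$\Phi'(y)=\lim_k\frac{h'(w_ky)}{h''(w_k)},\qquad\Phi''(y)=\lim_k\frac{h''(w_ky)}{h''(w_k)}$$
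exist for all $y$. They are positive harmonic functions. It suffices to prove that $\Phi'/\Phi''$ is a constant $r_*$. Indeed, \eqref{sandwich} then gives $\hat r(w_k)\to r_*$, so that $r_*\in e^\Lambda$.

\medskip
\noindent\emph{Setting} (F).
By Lemma~\ref{size}(1), the number $r_*=\sup\Phi'/\Phi''$ is finite. The function $\Phi=r_*\Phi''-\Phi'$ is non-negative and harmonic. Suppose that it is not identically zero. Then $q=\Phi/\Phi''$ is positive everywhere and has infimum $0$.

Fix $y\in\Gamma$ and $\epsilon>0$. Let $R$ and $(z_n)$ be given by Lemma~\ref{local} for $w=w_ky$. For large $k$ and all $b\in B_R$, we have
$$r_*h''(wb)-h'(wb)\ge\tfrac12\Phi(yb)h''(w_k)\ge\tfrac12F(b,e)\Phi(y)h''(w_k).$$
Multiply by $P_R(z_n,b)$ and sum over $b$. Using \eqref{average} and \eqref{entranceF}, we obtain
$$r_*h''(wz_n)-(1-\epsilon)h'(wz_n)\ge\tfrac12F(z_n,e)\Phi(y)h''(w_k).$$
Divide by $h''(wz_n)$, apply \eqref{upper}, and let $n\to\infty$. This yields
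$$r_*-(1-\epsilon)\hat r(w_ky)\ge\frac{\Phi(y)\,h''(w_k)}{2C_1\,h''(w_ky)}.$$
Letting $k\to\infty$ and then $\epsilon\to0$, we find
\begin{equation}\label{below}
\limsup_k\hat r(w_ky)\le r_*-\frac{q(y)}{2C_1}<r_*.
\end{equation}

On the other hand, \eqref{harnack} gives $q(yb)\le e^{2LR}q(y)$ for $b\in B_R$. By \eqref{sandwich},
\begin{equation}\label{near}
\liminf_k\hat r(w_ky)\ge(1-\epsilon)\big(r_*-e^{2LR}q(y)\big).
\end{equation}
Here $R$ depends on $\epsilon$ but not on $y$. Choose first $\epsilon$ small and then $y$ with $q(y)$ small. By \eqref{below} and \eqref{near}, the set $e^\Lambda$ has points strictly below $r_*$ and arbitrarily close to it. This is absurd, so $\Phi=0$.

\medskip
\noindent\emph{Setting} (A).
We use the classical proof that Ancona's inequality implies minimality \cite{Anc}. Passing to a subsequence, good paths from $e$ to $w_k^{-1}$ converge pointwise to a path $(p_j)$. Let $h_g$ be either of the two kernels, and continue the $k$-th good path by the ray $(w_k^{-1}g^{-1}y_m)_m$. By Lemma~\ref{glue}, for fixed $j$ and large $k$ the result is $\kappa'$-straight at $e$ and at $p_j$.

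Given $y\in\Gamma$, prefix a word geodesic from $y$ to $e$. If $j\ge(2\kappa'+1)|y|$, the triangle inequality shows that the new path is $2\kappa'$-straight at $p_j$. Apply Proposition~\ref{ancona} and Lemma~\ref{entrance} at $p_j$ and let $k\to\infty$. We obtain a constant $C$, independent of $y$, such that for all large $j$,
$$\Phi'(y)\le CF(y,p_j)\Phi'(p_j),\qquad\Phi''(y)\le CF(y,p_j)\Phi''(p_j).$$

Let $r_0=\inf\Phi'/\Phi''$ and $\Phi=\Phi'-r_0\Phi''$. This function is non-negative and harmonic, so $\Phi(y)\ge F(y,p_j)\Phi(p_j)$. Therefore
$$\limsup_j\frac{\Phi(p_j)}{\Phi''(p_j)}\le C\inf_y\frac{\Phi(y)}{\Phi''(y)}=0.$$
In other words, $\Phi'/\Phi''$ tends to its infimum along $(p_j)$. By symmetry, so does $\Phi''/\Phi'$. Hence $\Phi'/\Phi''$ is constant. \qed

\subsection{Removing the pole}
Choose $g_0\in\Gamma$ with $g_0^{-1}\eta\ne\eta$, and define
$$u=\min(h_e,h_{g_0}),\qquad D_s(w)=\log u(sw)-\log u(w).$$
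Taking the minimum removes the restriction on the direction of $(w_k)$ in Proposition~\ref{flat}.

\begin{cor}\label{potential}
Fix $\kappa$. There are $c,C>0$ such that $u(w)\le Ce^{-c|w|}$ on $W_\kappa$. Moreover, for all $s,t\in\Gamma$, as $w$ tends to infinity in $W_\kappa$,
$$\dist\big(D_s(w),\tau(s)+\Lambda\big)\longrightarrow0\qquad\text{and}\qquad D_s(wt)-D_s(w)\longrightarrow0.$$
\end{cor}

\begin{proof}
Every tame sequence has a subsequence $(w_k)$ that avoids the pole of some $h'\in\{h_e,h_{g_0}\}$. By Lemma~\ref{size}(1), $u/F(\cdot,e)$ is therefore bounded on every $W_\kappa$. The first assertion follows from \eqref{decay}.

For the second, note that $h_g(s\,\cdot)$ equals $h_{gs}$ times a constant in $e^{\tau(s)+\Lambda}$. Apply Proposition~\ref{flat} to $h'$ and to each of $h_e$, $h_{g_0}$, $h_s$, $h_{g_0s}$, and take minima. Along a subsequence, the quotients $u(w_ky)/h'(w_ky)$ and $u(sw_ky)/h'(w_ky)$ have limits independent of $y$. They lie in $e^\Lambda\cup\{\infty\}$ and $e^{\tau(s)+\Lambda}\cup\{\infty\}$ respectively. The first limit is at most $1$. The second is finite because $(sw_k)$ is tame, so that
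$$u(sw_k)\le C'F(sw_k,e)\le C''h'(w_k).$$
Thus $D_s(w_ky)$ converges to a point of $\tau(s)+\Lambda$ that does not depend on $y$. Since we started from an arbitrary tame sequence, the corollary follows.
\end{proof}

\section{Bottlenecks: proofs of the main theorems}\label{Sbottle}

\subsection{The bottleneck property}
We use Manning's criterion \cite[Theorem~4.6]{Man}. A geodesic space is quasi-isometric to a tree if there is $\Delta$ such that any two points $x,y$ have a midpoint $m$ for which every path from $x$ to $y$ comes within distance $\Delta$ of $m$.

\begin{prop}\label{tree}
Suppose that the Poisson boundary does not have stable type $\III_1$. Let $H$ be a connected graph and let $\varphi:H\to\Gamma$ be a quasi-isometric embedding. Assume that, for some $\kappa$, we have $\varphi(x)^{-1}\varphi(z)\in W_\kappa$ for all vertices $x,z$. Then $H$ is quasi-isometric to a tree.
\end{prop}

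\begin{proof}
Put $U(x,z)=\log u(\varphi(x)^{-1}\varphi(z))$. By Corollary~\ref{potential}, there are $c,C>0$ with
\begin{equation}\label{Udecay}
U(x,z)\le C-c\,d_H(x,z).
\end{equation}
Fix $0<\epsilon<\min(t_0/3,c/2)$.

\begin{claim}
There is an integer $R\ge1$ with the following property. If $x,x'$ are adjacent vertices and $b,b'$ are joined by a path staying at distance at least $R$ from $x$, then
$$\big|U(x',b)-U(x,b)-U(x',b')+U(x,b')\big|\le2\epsilon.$$
\end{claim}

\begin{proof}[Proof of the claim]
We have $U(x',z)-U(x,z)=D_s(\varphi(x)^{-1}\varphi(z))$ with $s=\varphi(x')^{-1}\varphi(x)$. The increments of $\varphi$ along edges range over a finite set. So if $R$ is large and $d_H(x,z)\ge R$, Corollary~\ref{potential} shows that this quantity is within $\epsilon$ of $\tau(s)+\Lambda$, and that it changes by at most $\epsilon$ when $z$ moves to a neighbour. As $3\epsilon<t_0$, the nearest point of $\tau(s)+\Lambda$ is the same all along the path.
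\end{proof}

Let $m$ be a vertex on a geodesic $[x,y]$ of $H$. Suppose that some path from $x$ to $y$ stays at distance more than $\Delta$ from $m$, where $\Delta>3R+3$. We will bound $\Delta$.

No vertex of this path is within distance $R+1$ of both $[x,m]$ and $[m,y]$. Let $b$ be its last vertex within distance $R$ of $[x,m]$, and let $b'$ be its first subsequent vertex within distance $R$ of $[m,y]$. The subpath from $b$ to $b'$ stays at distance at least $R$ from $[x,y]$. Choose vertices $a\in[x,m]$ and $a'\in[m,y]$ with $d_H(a,b)=d_H(a',b')=R$. Then $\ell=d_H(a,a')\ge2(\Delta-R)$.

Summing the claim over the edges of $[a,a']$, we get
$$U(a',b)+U(a,b')\ge U(a,b)+U(a',b')-2\epsilon\ell.$$
By \eqref{Udecay}, the left-hand side is at most $2C-2c(\ell-R)$. The terms $U(a,b)$ and $U(a',b')$ are values of $\log u$ on a fixed finite set, so they are bounded below. Since $2\epsilon<c$, this bounds $\ell$, and hence $\Delta$, independently of $x$, $y$ and $m$. Manning's criterion applies.
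\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Suppose that the stable type is not $\III_1$. In setting (F), Proposition~\ref{tree} applies to the Cayley graph itself. So $\Gamma$ is quasi-isometric to a tree, and is therefore virtually free \cite[Chapter~7]{GH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The map $\varphi$ sends geodesics of $H$ to $\kappa$-good paths for a uniform $\kappa$. It is a quasi-isometric embedding into $\Gamma$ because $d_X\le d$. If the stable type were not $\III_1$, Proposition~\ref{tree} would contradict the assumption on $H$.
\end{proof}

\subsection{Mapping class groups}
We first give a criterion for the hypothesis of Theorem~\ref{main2}.

\begin{lem}\label{arc}
In setting \textup{(A)}, suppose that $\partial X$ contains an arc each of whose points is the limit of a $\kappa$-good path from $e$, for a fixed $\kappa$. Then there are $H$ and $\varphi$ as in Theorem~\ref{main2}.
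\end{lem}

\begin{proof}
Let $V\subset\Gamma$ be the union of these paths. The set $Vo$ is quasi-convex in $X$. Let $H$ be the graph with vertex set $V$ in which $p$ and $q$ are adjacent when $d_X(p,q)\le C$. For large $C$, this graph is connected and $p\mapsto po$ is a quasi-isometric embedding. Its Gromov boundary contains an arc, so it is not quasi-isometric to a tree.

It remains to bound $d(p,q)$ for adjacent $p,q$, so that the inclusion $\varphi:V\to\Gamma$ is Lipschitz. Fix a large $\ell$. If $d_X(e,p)\le\ell$, then $|p|$ and $|q|$ are bounded because the paths are good. Otherwise, let $\sigma$ be the final segment of length $\ell$ of $[o,po]$. Consider the last $\lceil2\kappa\ell\rceil$ steps of the good paths from $e$ to $p$ and to $q$, or the whole paths if they are shorter. By Lemma~\ref{diverge} they come within a bounded $d$-distance of each other, and so $d(p,q)$ is bounded.
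\end{proof}

\begin{proof}[Proof of Corollary~\ref{mcg}]
The mapping class group $\Gamma$ acts non-elementarily and acylindrically on the curve graph $X$, which is hyperbolic \cite{MM,Bowd}. Fix a base point in Teichm\"uller space. A projective measured foliation is \emph{cobounded} if the Teichm\"uller ray that it determines stays in some thick part. For the surfaces under consideration, the set of cobounded foliations is path-connected \cite[Theorem~1.1]{CH}, so it contains an arc.

Rays depend continuously on the foliation. Hence the foliations whose ray stays in a given closed thick part form a closed set. By Baire's theorem, there is a subarc all of whose rays lie in the same thick part. Geodesics in a fixed thick part project to uniform quasi-geodesics of $X$ \cite[Lemma~4.4]{RS}, and $\Gamma$ acts properly and cocompactly on that thick part. Each of our rays is therefore shadowed by a $\kappa$-good path from $e$, with $\kappa$ uniform.

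Cobounded foliations are arational and uniquely ergodic \cite{Mas}. By Klarreich's description of $\partial X$ \cite{Kla}, the map sending a foliation of the subarc to the limit of its good path is continuous and injective. Lemma~\ref{arc} and Theorem~\ref{main2} complete the proof.
\end{proof}

\begin{remark}
For once-punctured surfaces of genus at least $2$, one can instead obtain $H$ from the thick quasi-convex hyperbolic planes in Teichm\"uller space constructed by Leininger and Schleimer \cite{LS}.
\end{remark}

\end{document}
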